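\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\dw}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Normal weighted composition operators]{The normal weighted composition
operators on Hardy and Bergman spaces of the disc and the ball}
\author{Claude}
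\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an analytic selfmap of the unit ball $\B$ of $\C^n$, let $\psi$ be
analytic on $\B$, and let $W_{\psi,\phi}f=\psi\, f\circ\phi$. We determine all
bounded normal operators $W_{\psi,\phi}$ on the Hilbert space with reproducing
kernel $(1-\ip zw)^{-\gamma}$, for every $n\ge1$ and every $\gamma>0$. Nothing is
assumed about fixed points of $\phi$ or about the boundary behavior of $\phi$ or
$\psi$. If $W_{\psi,\phi}$ is normal and nonzero, then $\phi$ must be linear
fractional and $\psi$ must be a multiple of a reproducing kernel. For the Hardy
space of the disc, this shows that the examples found by Bourdon and Narayan are
the only ones, and it settles two problems posed by Fatehi, Haji Shaabani, and
Thompson. Normal forms and spectra are obtained for all of these operators.
\end{abstract}

\maketitle

\section{Introduction}

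Let $\B$ be the open unit ball of $\C^n$, written $\U$ when $n=1$, and let $H(\B)$
be the space of analytic functions on $\B$. For $\gamma>0$, let
$H_\gamma\subset H(\B)$ be the Hilbert space with reproducing kernel
$K_w(z)=(1-\ip zw)^{-\gamma}$. The choice $\gamma=n$ gives the Hardy space
$H^2(\B)$, and the values $\gamma>n$ give the standard weighted Bergman spaces. The
scale also contains the Drury--Arveson space ($\gamma=1$) and weighted Dirichlet
spaces of the disc ($n=1$, $\gamma<1$). In what follows, $\phi$ is an analytic
selfmap of $\B$ and $\psi\in H(\B)$. The weighted composition operator with
inducing map $\phi$ and weight $\psi$ is $W_{\psi,\phi}f=\psi\,f\circ\phi$, and we
write $C_\phi$ for $W_{1,\phi}$. We ask when $W_{\psi,\phi}$ is a bounded normal
operator on $H_\gamma$.

Cowen and Ko \cite{CK} found the Hermitian weighted composition operators on
$H^2(\U)$; see \cite{CGK} for the Bergman spaces. Bourdon and Narayan \cite{BN}
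then found the unitary ones, as well as the normal ones for which $\phi$ has a
fixed point in $\U$. They also showed that each parabolic linear fractional map
admits a weight making $W_{\psi,\phi}$ normal. Le \cite{Le} carried the Hermitian,
unitary, and fixed-point theorems over to all the spaces $H_\gamma$. Cowen, Jung,
and Ko \cite{CJK} showed that on $H^2(\U)$ cohyponormality may replace normality
in the fixed-point theorem.

Much less has been known when $\phi$ has no interior fixed point. The results we
are aware of assume that $\phi$ is linear fractional, and they restrict $\psi$ as
well. In \cite{BN} and \cite{Le} the weight is taken to be a particular
reproducing kernel. Fatehi and Haji Shaabani \cite{FS} treat automorphisms of $\U$
with weights analytic on the closed disc. The papers \cite{CKTT} and \cite{FST}
treat hyperbolic nonautomorphisms and certain parabolic maps, with bounded weights
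continuous at the Denjoy--Wolff point. In \cite[Section 4]{FST}, Fatehi, Haji
Shaabani, and Thompson conjecture that a parabolic nonautomorphism admits no
weights besides those of \cite{BN}. They also record that it is open whether
normality on $H^2(\U)$ forces $\phi$ to be linear fractional.

In this paper we solve the normality problem on every $H_\gamma$, with no
additional hypotheses. Theorem~\ref{Main}, in Section~\ref{SMain}, says that a
nonzero operator $W_{\psi,\phi}$ is bounded and normal precisely when
$$
\psi=\rho K_c\quad\text{and}\quad \phi(z)=\frac{Az+b}{1-\ip zc},
$$
where $\rho$ is a constant and the matrix $A$ and the points $b,c\in\B$ satisfy
$$
A^*b+c=Ac+b\quad\text{and}\quad A^*A-cc^*=AA^*-bb^*.
$$
Here $cc^*$ is the matrix of $z\mapsto\ip zc\,c$. The new part is that $\psi$ and
$\phi$ must have this form. Once they do, the test for normality is Le's
\cite[Proposition 4.6]{Le}.

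Our method is to place $W=W_{\psi,\phi}$ in an analytic family. In
Section~\ref{SPow} we use complex powers of $WW^*$ to construct
$(n+1)$-dimensional spaces $E_s\subset H(\B)$ that depend analytically on $s$.
Because $W$ is normal, $s$ may range over the whole complex plane. The space $E_0$
consists of the affine functions, while $E_2$ encodes $\psi$ and $\phi$. In
Section~\ref{SMain} we prove estimates that are uniform in $s$ and conclude from
Liouville's theorem that $E_2=E_0$.

In the final section we reduce the operators of Theorem~\ref{Main} to three normal
forms and compute their spectra. We end with the complete list for the disc
(Corollary~\ref{Disc}), which settles both problems from \cite{FST} mentioned
above.

\section{Preliminaries}\label{SPre}

This section fixes notation, supplies three function-theoretic lemmas, and records
the first consequences of normality. We write $\phi_1,\dots,\phi_n$ for the
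components of $\phi$ and $\phi^{[k]}$ for its $k$-th iterate. The space of affine
functions, $\spn\{1,z_1,\dots,z_n\}$, is denoted by $\Aff$. A zero-free function
in $H(\B)$ has analytic powers of every order. Two branches of such a power differ
by a constant factor, and we take the value $1$ at the origin whenever the function
itself has that value there.

\subsection{Reproducing kernels for $H_\gamma$}

Let $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$, so that
$K_w=\sum_k \frac{(\gamma)_k}{k!}\ip{\cdot}{w}^k$. The monomials form an orthogonal
basis of $H_\gamma$, with $\|z^\nu\|^2=\nu!/(\gamma)_{|\nu|}$. If $F$ is a
homogeneous polynomial of degree $k$, then
\begin{equation}\label{Hom}
\big\langle F,\ip{\cdot}{\zeta}^k\big\rangle=\frac{k!}{(\gamma)_k}F(\zeta).
\end{equation}
For $\gamma>n$, the norm of $H_\gamma$ is a constant multiple of the $L^2$ norm for
the weight $(1-|z|^2)^{\gamma-n-1}$. Let $M_h$ denote multiplication by $h$. Since
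$\|z_1z^\nu\|^2/\|z^\nu\|^2=(\nu_1+1)/(\gamma+|\nu|)$ and unitary maps of $\C^n$
preserve the norm, we have
\begin{equation}\label{Kap}
\|M_{\ip{\cdot}{\eta}}\|\le\kappa|\eta|,\qquad\text{where }
\kappa=\max\{1,\gamma^{-1/2}\}.
\end{equation}
When $W_{\psi,\phi}$ is bounded, the reproducing property gives
\begin{equation}\label{Adj}
W_{\psi,\phi}^*K_w=\overline{\psi(w)}K_{\phi(w)}.
\end{equation}

For $a\in\B$, let $\alpha_a$ be the involutive automorphism of $\B$ that exchanges
$0$ and $a$. Its components are affine functions divided by $1-\ip za$, and
$1-\ip{\alpha_a(z)}{a}=(1-|a|^2)/(1-\ip za)$; see \cite[Section 2.2]{Rud}. The
operator $U_a=W_{K_a/\|K_a\|,\,\alpha_a}$ is a self-adjoint unitary on $H_\gamma$
\cite[Section 3]{Le}.

\subsection{Linear fractional pairs and their adjoints}

We call $(\psi,\phi)$ a {\it linear fractional pair} if $\psi\in H_\gamma$ is
zero-free and the functions $\psi^{-1/\gamma}$ and $\psi^{-1/\gamma}\phi_m$,
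$1\le m\le n$, are affine. Since $(1-\ip zc)^{-\gamma}\notin H_\gamma$ when
$|c|=1$, this means that
\begin{equation}\label{LFP}
\psi=\rho K_c,\qquad \phi(z)=\frac{Az+b}{1-\ip zc},
\end{equation}
with $\rho\ne0$, $b,c\in\B$, and $A$ an $n\times n$ matrix. Every such pair induces
a bounded operator on $H_\gamma$ \cite[Remark 2.5]{Le}. By direct substitution, the
product of two such operators is again induced by a linear fractional pair.

Give $\C^{n+1}$ the Hermitian form $[x,y]=x_0\bar y_0-\sum_{m=1}^n x_m\bar y_m$,
and put $\hat z=(1,z)$. With \eqref{LFP} we associate the matrix $\LL$ below, whose
adjoint for this form is $\LL^\times$:
$$
\LL=\begin{pmatrix}1&-c^*\\ b&A\end{pmatrix},\qquad
\LL^\times=\begin{pmatrix}1&-b^*\\ c&A^*\end{pmatrix}.
$$
The map belonging to $\LL^\times$ is $\sigma(z)=(A^*z+c)/(1-\ip zb)$. The next
lemma is due in substance to Le \cite[Section 4]{Le}, and the adjoint formula in it
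goes back to Cowen \cite{Cow}.

\begin{lemma}\label{LFN}
For $\phi$ as in \eqref{LFP}, $\sigma$ is a selfmap of $\B$ and
$W_{K_c,\phi}^*=W_{K_b,\sigma}$. The operator $W_{K_c,\phi}$ is normal if and only
if $\LL^\times\LL=\LL\LL^\times$, and this holds if and only if
\begin{equation}\label{NC}
A^*b+c=Ac+b\quad\text{and}\quad A^*A-cc^*=AA^*-bb^*.
\end{equation}
These equations imply $|b|=|c|$.
\end{lemma}

\begin{proof}
Let $W=W_{K_c,\phi}$. For $z,w\in\B$ we have
$$
(1-\ip zc)(1-\ip{\phi(z)}{w})=[\LL\hat z,\hat w]=(1-\ip bw)(1-\ip{z}{\sigma(w)}).
$$
The left side never vanishes, so $|\sigma|\le1$. As $\sigma(0)=c\in\B$, the maximum
principle gives $\sigma(\B)\subseteq\B$. The same identity shows that
$WK_w=\overline{K_b(w)}K_{\sigma(w)}$, and so $W^*=W_{K_b,\sigma}$ by \eqref{Adj}.
Consequently
$$
\|W^*K_z\|^2=[\LL\hat z,\LL\hat z]^{-\gamma}\quad\text{and}\quad
\|WK_z\|^2=[\LL^\times\hat z,\LL^\times\hat z]^{-\gamma}.
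$$
By polarization, $W$ is normal exactly when these agree for all $z$, that is, when
$\LL^\times\LL=\LL\LL^\times$. Comparing blocks gives \eqref{NC} and $|b|=|c|$. The
last equation also follows from \eqref{NC} by taking traces.
\end{proof}

\subsection{From the ball to the Siegel half-space}

The Cayley transform
$\tau(z)=(1+z_1,z_2,\dots,z_n)/(1-z_1)$ maps $\B$ onto
$$
\Sg=\{(w,\zeta)\in\C\times\C^{n-1}:\Re w>|\zeta|^2\}.
$$
Let $H_\gamma(\Sg)$ be the space with reproducing kernel
$(w+\overline{w'}-2\ip{\zeta}{\zeta'})^{-\gamma}$. A comparison of kernels shows
that $Jf=2^{\gamma/2}(1-z_1)^{-\gamma}f\circ\tau$ defines a unitary operator from
$H_\gamma(\Sg)$ onto $H_\gamma$. If $\Phi=\tau\circ\phi\circ\tau^{-1}$, then
\begin{equation}\label{Cay}
JC_\Phi J^{-1}=W_{\chi,\phi},\qquad\text{where }
\chi(z)=\frac{(1-\phi_1(z))^\gamma}{(1-z_1)^\gamma}.
\end{equation}

\subsection{Three lemmas from function theory}

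When $\gamma<n$, bounded analytic functions need not be multipliers of $H_\gamma$.
The first two lemmas make up for this.

\begin{lemma}\label{Mult}
Let $h=\ell_1/\ell_0$, where $\ell_0,\ell_1\in\Aff$ and $\ell_0$ is zero-free on
$\B$. If $h$ is bounded on $\B$, then $\|M_h\|\le\kappa\|h\|_\infty$.
\end{lemma}

\begin{proof}
We may take $\ell_0=1-\ip zc$ with $|c|\le1$. If $|c|<1$, then $h\circ\alpha_c$ is
an affine function $a_0+\ip za$ with $|a_0|+|a|=\|h\|_\infty$. Since
$M_h=U_cM_{h\circ\alpha_c}U_c$, the estimate follows from \eqref{Kap}. If $|c|=1$,
apply this to $h(rz)$ and let $r\uparrow1$. A bounded sequence in $H_\gamma$ that
converges pointwise converges weakly, so the estimate persists.
\end{proof}

\begin{lemma}\label{Grow}
Let $g,h\in H(\B)$. If $gh^k\in H_\gamma$ for every $k\ge0$, then
$\limsup_{k}\|gh^k\|^{1/k}\le\|h\|_\infty$.
\end{lemma}

\begin{proof}
We may assume $h$ is bounded. Choose a positive integer $r$ with $\gamma+2r>n$, and
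let $D=(I+\sum_m z_m\partial_m)^r$. The formula for the norms of monomials shows
that $\|f\|$ is comparable to the norm of $Df$ in the Bergman space
$H_{\gamma+2r}$. By the product rule and induction on $r$,
$$
D(gh^k)=\sum_{i=0}^{\min\{k,r\}}\binom ki h^{k-i}g_i,
$$
where the functions $g_i\in H(\B)$ do not depend on $k$. Multiplication by $h$ has
norm at most $\|h\|_\infty$ on $H_{\gamma+2r}$. Taking $k=0,1,\dots,r$ in turn, we
see that each $g_i$ belongs to $H_{\gamma+2r}$. Hence
$\|gh^k\|\le C\sum_{i\le r}\binom ki\|h\|_\infty^{k-i}$ for $k\ge r$, with $C$
independent of $k$.
\end{proof}

The third lemma plays the part of Koebe's distortion theorem. Its proof uses
Zalcman's rescaling method \cite{Zal}, together with an elementary case of Borel's
theorem on linear relations among zero-free entire functions.

\begin{lemma}\label{Koebe}
There is a constant $C_0$, depending only on $n$, with the following property. Let
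$E\subset H(\B)$ be a subspace of dimension at most $n+1$, and let $\G\subset E$ be
a path-connected set of zero-free functions, each equal to $1$ at the origin. Then
$|u(z)/v(z)|\le C_0$ for all $u,v\in\G$ and $|z|\le1/2$.
\end{lemma}

\begin{proof}
It is enough to bound $|\nabla\log(u/v)|$ on $|z|\le1/2$. Suppose there is no such
bound. Then there are compact paths $\G_k$ of zero-free functions, each lying in a
space of dimension at most $n+1$, for which the continuous functions
$$
d_k(z)=\max_{u,v\in\G_k}|\nabla\log(u/v)(z)|
$$
satisfy $N_k:=\max_{|z|\le3/4}(\frac34-|z|)\,d_k(z)\to\infty$. Let the maximum be
attained at $z_k$, and put $\epsilon_k=1/d_k(z_k)$. For $|\xi|\le N_k/2$ we have
$|\epsilon_k\xi|\le\frac12(\frac34-|z_k|)$, and therefore
$\epsilon_kd_k(z_k+\epsilon_k\xi)\le2$.

The set $\{\epsilon_k\nabla\log u(z_k):u\in\G_k\}$ is compact and connected, and
its diameter is $1$. So we can choose $u_{k,0},\dots,u_{k,n+1}\in\G_k$ with
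$$
\epsilon_k\,|\nabla\log(u_{k,l}/u_{k,0})(z_k)|=\frac{l}{n+1},\qquad 0\le l\le n+1.
$$
Let $h_{k,l}(\xi)$ be $\log(u_{k,l}/u_{k,0})(z_k+\epsilon_k\xi)$ minus its value at
$\xi=0$. Then $|\nabla h_{k,l}|\le2$ on $|\xi|\le N_k/2$. Along a subsequence,
$h_{k,l}$ converges locally uniformly to an entire function $h_l$ with bounded
gradient and $h_l(0)=0$. Thus $h_l$ is a linear form. Its norm is $l/(n+1)$, so
$h_0,\dots,h_{n+1}$ are distinct.

For each $k$, the $n+2$ functions $e^{h_{k,l}}$ satisfy a linear relation whose
coefficients form a unit vector. Passing to a further subsequence, we obtain a
nontrivial relation among $e^{h_0},\dots,e^{h_{n+1}}$. This is impossible, because
exponentials of distinct linear forms are linearly independent.
\end{proof}

\subsection{Necessary conditions for normality}

The following lemma adapts the argument of \cite[Lemma 2 and Proposition 3]{BN}.

\begin{lemma}\label{Nec}
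Suppose that $W=W_{\psi,\phi}$ is bounded, normal, and nonzero. Then $\psi$ is
zero-free. If, in addition, $\phi(\B)$ lies in no complex affine hyperplane, then
$\phi'(a)$ is invertible for every $a\in\B$, and $W$ and $W^*$ are injective.
\end{lemma}

\begin{proof}
Normality gives $\ker W=\ker W^*$. If $\psi(a)=0$, then $W^*K_a=0$ by \eqref{Adj}.
Hence $\psi\,K_a\circ\phi=0$, which forces $\psi\equiv0$, a contradiction.

Suppose that $\phi'(a)v=0$ with $v\ne0$. Differentiate the identity
$W^*(K_w/\overline{\psi(w)})=K_{\phi(w)}$ at $w=a$ in the direction $v$. We find
that, for some constant $\beta$, the function
$$
K_a(z)\Big(\beta+\frac{\gamma\ip zv}{1-\ip za}\Big)
$$
lies in $\ker W^*=\ker W$. So the nonzero affine function
$\beta(1-\ip za)+\gamma\ip zv$ vanishes on $\phi(\B)$. Under the additional
hypothesis this cannot happen. Then $\phi(\B)$ is open, so $W$ is injective, and
therefore so is $W^*$.
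\end{proof}

\section{Complex powers of a normal weighted composition operator}\label{SPow}

From here until the proof of Theorem~\ref{Main}, we assume that $W=W_{\psi,\phi}$
is normal, that $\|W\|=1$, and that $\phi(\B)$ lies in no complex affine
hyperplane. Thus all the conclusions of Lemma~\ref{Nec} are available.

Let $W^*=VP$ be the polar decomposition. The operator $P=(WW^*)^{1/2}$ is an
injective positive contraction, and $V$ is a unitary commuting with $P$. For an
integer $j$ and a complex number $s$ with $\Re s>-j$, define
$$
T_{s,j}=V^jP^{s+j}.
$$
This operator is a contraction that depends analytically on $s$, and both it and
its adjoint are injective. We have
\begin{equation}\label{TId}
T_{s,j+1}=T_{s,j}W^*,\qquad T_{s,j}^*=T_{\bar s+2j,\,-j},\qquad
T_{2k,j}=W^k(W^*)^{k+j},
\end{equation}
the last for integers $k\ge0$ with $k+j>0$.

We first show that the functions $T_{s,j}K_w$ satisfy a system of differential
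equations that depends on neither $w$ nor $j$. For $f\in H(\B)$ and
$1\le i,l\le n$, put
$$
Q_{il}f=f\,\partial_i\partial_lf-\Big(1+\frac1\gamma\Big)\partial_if\,\partial_lf,
\qquad
X_{il}f=(-\gamma f^2,\ f\partial_1f,\dots,f\partial_nf,\ Q_{il}f).
$$
If $f$ is zero-free and $u=f^{-1/\gamma}$, then differentiation gives
\begin{equation}\label{Jet}
(u,\ \partial_1u,\dots,\partial_nu,\ \partial_i\partial_lu)
=-\frac{u}{\gamma f^2}\,X_{il}f .
\end{equation}

\begin{lemma}\label{PDE}
There are analytic functions $\Gamma_{il}^0,\dots,\Gamma_{il}^n$ on $\C\times\B$
such that, whenever $\Re s>-j$ and $w\in\B$, the function $f=T_{s,j}K_w$ satisfies
\begin{equation}\label{Quad}
Q_{il}f=-\gamma\,\Gamma^0_{il}(s,\cdot)f^2
+\sum_{m=1}^n\Gamma^m_{il}(s,\cdot)\,f\partial_mf .
\end{equation}
For fixed $s$, $j$, and $z$, the vectors
$(f^2,f\partial_1f,\dots,f\partial_nf)(z)$ obtained as $w$ ranges over $\B$ span
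$\C^{n+1}$.
\end{lemma}

\begin{proof}
Fix $j$, $z$, $i$, and $l$, and write $f_w=T_{s,j}K_w$. Given
$w_0,\dots,w_{n+1}\in\B$, let $\Delta(s)$ be the determinant whose rows are the
$n+2$ vectors $X_{il}f_{w_m}(z)$. Because $\|T_{s,j}\|\le1$, the function $\Delta$
is bounded and analytic on the half-plane $\Re s>-j$.

Let $s=2k$, with $k$ a large integer. Then $W^k=W_{\psi_k,\phi^{[k]}}$ for a
zero-free function $\psi_k$. By \eqref{TId} and \eqref{Adj}, each $f_w$ is a
nonzero multiple of $\psi_k\,K_{w'}\circ\phi^{[k]}$ for some $w'\in\B$. Thus all
the functions $f_w^{-1/\gamma}$ lie in the space
$\{\psi_k^{-1/\gamma}\,\ell\circ\phi^{[k]}:\ell\in\Aff\}$, whose dimension is at
most $n+1$. By \eqref{Jet}, $\Delta(2k)=0$. The points $2k$ violate the Blaschke
condition for the half-plane, so $\Delta\equiv0$. Hence, for every $s$ with
$\Re s>-j$, the vectors $X_{il}f_w(z)$, $w\in\B$, span a proper subspace of
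$\C^{n+2}$.

Next we prove the spanning assertion. Let $(a_0,\dots,a_n)\ne0$, and let
$h\in H_\gamma$ represent the nonzero functional
$f\mapsto a_0f(z)+\sum_m a_m\partial_mf(z)$. Then
$$
f_w(z)\Big(a_0f_w(z)+\sum_{m=1}^n a_m\partial_mf_w(z)\Big)
=\overline{(T_{s,j}^*K_z)(w)\,(T_{s,j}^*h)(w)}.
$$
Since $T_{s,j}^*$ is injective, the right side does not vanish identically in $w$.
This is the assertion.

It follows that the span of the vectors $X_{il}f_w(z)$ is the graph of a linear
functional of the first $n+1$ coordinates. So there are unique numbers
$\Gamma^m_{il}(s,z)$ for which \eqref{Quad} holds at $z$ for all $w$. Near any
given $(s,z)$, they can be computed by Cramer's rule from $n+1$ fixed values of
$w$. They are therefore analytic on $\{\Re s>-j\}\times\B$.

Finally, $T_{s,j+1}K_w=\overline{\psi(w)}\,T_{s,j}K_{\phi(w)}$, and \eqref{Quad} is
homogeneous in $f$. By uniqueness, the coefficients obtained from $j$ and from
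$j+1$ agree on $\Re s>-j$. Letting $j\to\infty$ defines them on $\C\times\B$.
\end{proof}

For $s\in\C$, let $E_s$ be the space of all $u\in H(\B)$ that solve the linear
system
\begin{equation}\label{Lin}
\partial_i\partial_lu=\Gamma^0_{il}(s,\cdot)\,u
+\sum_{m=1}^n\Gamma^m_{il}(s,\cdot)\,\partial_mu,\qquad 1\le i,l\le n.
\end{equation}

\begin{proposition}\label{Es}
The spaces $E_s$ have the following properties.
\begin{itemize}
\item[(a)] If $\Re s>-j$, then the functions $T_{s,j}K_w$, $w\in\B$, are zero-free,
and their powers $(T_{s,j}K_w)^{-1/\gamma}$ span $E_s$.
\item[(b)] $E_s$ has a unique basis $e_0(s,\cdot),\dots,e_n(s,\cdot)$ with
$e_0=1+O(|z|^2)$ and $e_m=z_m+O(|z|^2)$ for $m\ge1$. Each $e_m$ is analytic on
$\C\times\B$.
\item[(c)] $E_0=\Aff$ and
$E_2=\psi^{-1/\gamma}\spn\{1,\phi_1,\dots,\phi_n\}$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $f=T_{s,j}K_w$ is not identically zero. Suppose that it vanishes to
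order $r\ge1$ at $a\in\B$. Choose $v$ so that $f(a+tv)=\beta t^r+O(t^{r+1})$ with
$\beta\ne0$. Multiply \eqref{Quad} by $v_iv_l$, sum over $i$ and $l$, and evaluate
at $a+tv$. The right side is $O(t^{2r-1})$, whereas the left side is
$$
-\beta^2\Big(r+\frac{r^2}{\gamma}\Big)t^{2r-2}+O(t^{2r-1}).
$$
This contradiction shows that $f$ is zero-free. By \eqref{Jet} and \eqref{Quad},
$f^{-1/\gamma}\in E_s$.

Repeated differentiation of \eqref{Lin} shows that $u\in E_s$ is determined by the
vector $(u(0),\nabla u(0))$. By Lemma~\ref{PDE} and \eqref{Jet}, the vectors coming
from the functions $(T_{s,j}K_w)^{-1/\gamma}$ span $\C^{n+1}$. This proves (a),
along with the existence and uniqueness of the basis in (b).

Near a given $s$, we may fix $n+1$ points $w$ for which the functions
$\big(T_{s,j}K_w/(T_{s,j}K_w)(0)\big)^{-1/\gamma}$ form a basis of $E_s$. They are
analytic in $(s,z)$. The $e_m$ are obtained from them by inverting the matrix of
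their values and gradients at $0$, so the $e_m$ are analytic too.

For (c), use $T_{0,1}K_w=\overline{\psi(w)}K_{\phi(w)}$ and
$T_{2,0}K_w=\overline{\psi(w)}\,\psi\,K_{\phi(w)}\circ\phi$. By (a), $E_0$ and
$E_2$ are contained in the stated spaces, and equality holds because
$\dim E_s=n+1$.
\end{proof}

\section{Normal $W_{\psi,\phi}$ with $\phi$ arbitrary}\label{SMain}

Our goal is to show that $E_s$ does not depend on $s$. We do so first up to a
multiplicative factor, and then we remove the factor.

Given $s\in\C$, let $j$ be the integer with $0<\Re s+j\le1$, and write $T=T_{s,j}$.
Since $\|T^*f\|=\|P^{\Re s+j}f\|$ and $0\le P\le I$, we have
\begin{equation}\label{Comp}
\|W^*f\|\le\|T^*f\|\le\|f\|\qquad(f\in H_\gamma).
\end{equation}
Put $g=T^*1$ and $u_w=\big(TK_w/(TK_w)(0)\big)^{-1/\gamma}$. Then $u_w$ is a
zero-free element of $E_s$ with $u_w(0)=1$, and it is conjugate analytic in $w$.
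Because $(T^*K_z)(w)=\overline{(TK_w)(z)}$,
\begin{equation}\label{Ker}
(T^*K_z)(w)=g(w)\,\overline{u_w(z)^{-\gamma}}.
\end{equation}
Let $u$ denote the function $u_w$ for $w=0$. Let $e=(e_1,\dots,e_n)$ and $q=e/u$,
so that $q:\B\to\C^n$ is analytic, $q(0)=0$, and $q'(0)=I$. As $u_w-u$ is an
element of $E_s$ vanishing at $0$, there is an analytic map $p:\B\to\C^n$ with
\begin{equation}\label{PQ}
u_w(z)=u(z)\big(1-\ip{q(z)}{p(w)}\big).
\end{equation}
All of these objects depend on $s$. The constants in the estimates below do not.

\begin{lemma}\label{Width}
Let $\delta=\big((1+\kappa)\|\phi'(0)^{-1}\|\big)^{-1}$. For every unit vector
$\zeta\in\C^n$,
$$
\sup_{w\in\B}|\ip{p(w)}{\zeta}|\ge\delta .
$$
\end{lemma}

\begin{proof}
Put $h=\ip{p}{\zeta}$. For small $t\in\C$, let $z(t)$ be the point near $0$ with
$q(z(t))=\bar t\zeta$. Then $z(t)=\bar t\zeta+O(|t|^2)$ is conjugate analytic in
$t$. By \eqref{Ker} and \eqref{PQ}, for each $w$ and all small $t$,
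$$
T^*\big(\overline{u(z(t))^{\gamma}}\,K_{z(t)}\big)(w)=g(w)\,(1-th(w))^{-\gamma}.
$$
The vector to which $T^*$ is applied is an analytic function of $t$. Its $k$-th
Taylor coefficient is $\frac{(\gamma)_k}{k!}G_k$, where $G_k$ is a polynomial of
degree $k$ whose part of degree $k$ is $\ip{\cdot}{\zeta}^k$. Comparing
coefficients, we obtain $gh^k=T^*G_k\in H_\gamma$.

Let $\eta=\phi'(0)\zeta/|\phi'(0)\zeta|$ and $F_k(z)=\ip{z-\phi(0)}{\eta}^k$. By
\eqref{Kap}, $\|F_k\|\le(1+\kappa)^k$. Also
$$
(WF_k)(z)=\psi(0)\ip{\phi'(0)z}{\eta}^k+O(|z|^{k+1}).
$$
Only terms of degree $k$ contribute to $\ip{WF_k}{G_k}$. Hence \eqref{Hom} and
\eqref{Comp} give
$$
|\psi(0)|\frac{k!}{(\gamma)_k}|\phi'(0)\zeta|^k=|\ip{WF_k}{G_k}|
\le\|F_k\|\,\|W^*G_k\|\le(1+\kappa)^k\|gh^k\|.
$$
Now take $k$-th roots and apply Lemma~\ref{Grow}. The result is
$\|h\|_\infty\ge|\phi'(0)\zeta|/(1+\kappa)\ge\delta$.
\end{proof}

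\begin{proposition}\label{Proj}
There is a function $v_s(z)$, analytic on $\C\times\B$, such that $v_s(0)=1$,
$v_0\equiv1$, and $E_s=v_s\,\Aff$ for every $s\in\C$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Koebe} to the set $\{u_w:w\in\B\}\subset E_s$. By \eqref{PQ},
$|\ip{q(z)}{p(w)}|\le C_0+1$ whenever $|z|\le1/2$ and $w\in\B$. Lemma~\ref{Width},
with $\zeta$ in the direction of $q(z)$, then yields
\begin{equation}\label{QB}
|q(z)|\le C_1:=(C_0+1)/\delta\qquad(|z|\le1/2).
\end{equation}

The denominator $u$ of $q$ need not be analytic in $s$, so we replace it by one
that is. Write $\dv e=\sum_{m=1}^n\partial_me_m$, and let $v_s$ be the element of
$E_s$ with
$$
v_s(0)=1,\qquad \nabla v_s(0)=\frac{1}{n+1}\nabla(\dv e)(0).
$$
By Proposition~\ref{Es}, $v_s(z)$ is analytic in $(s,z)$ and $v_0\equiv1$. Since
$q(z)=e(z)-\big(\sum_m\partial_mu(0)z_m\big)z+O(|z|^3)$, we have
$$
d:=\frac1{n+1}\nabla(\dv q)(0)=\nabla v_s(0)-\nabla u(0).
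$$
Therefore $v_s=u+\sum_m d_me_m=u\,(1+\sum_m d_mq_m)$.

By \eqref{QB} and Cauchy's estimates, $|d|$ is bounded independently of $s$. By the
Schwarz lemma, $|q(z)|\le2C_1|z|$ for $|z|\le1/2$. So there is an $r_0\in(0,1/2)$,
independent of $s$, such that $|\sum_m d_mq_m(z)|\le1/2$ for $|z|<r_0$. For these
$z$ we have $v_s(z)\ne0$ and
$$
\left|\frac{e(s,z)}{v_s(z)}\right|=\frac{|q(z)|}{|1+\sum_m d_mq_m(z)|}\le2C_1 .
$$
Thus $s\mapsto e(s,z)/v_s(z)$ is a bounded entire function. By Liouville's theorem
it equals its value at $s=0$, which is $z$. Hence $e_m=z_mv_s$ for $1\le m\le n$,
first near $0$ and then on $\B$. Since $v_s,e_1,\dots,e_n$ is a basis of $E_s$, the
proposition follows.
\end{proof}

\begin{proposition}\label{Const}
We have $E_s=\Aff$ for every $s\in\C$. In particular, $(\psi,\phi)$ is a linear
fractional pair.
\end{proposition}

\begin{proof}
By Proposition~\ref{Proj}, $u_w(z)=v_s(z)(1-\ip{z}{\theta(w)})$ for an analytic map
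$\theta:\B\to\C^n$. As $u_w$ is zero-free, so is $v_s$, and $|\theta|\le1$.
Equation \eqref{Ker} now reads
\begin{equation}\label{Ker2}
\overline{v_s(z)^\gamma}\;T^*K_z=g\cdot(1-\ip{\theta}{z})^{-\gamma}.
\end{equation}
By \eqref{TId}, $T^*=T_{s',-j}$ with $s'=\bar s+2j$. So Propositions~\ref{Es}(a)
and \ref{Proj} show that both $(T^*K_z)^{-1/\gamma}$ and
$g^{-1/\gamma}=(T^*K_0)^{-1/\gamma}$ are zero-free elements of $v_{s'}\Aff$. It
follows from \eqref{Ker2} that $w\mapsto\ip{\theta(w)}{z}$ is a quotient of affine
functions with zero-free denominator. Lemma~\ref{Mult} gives
$\|M_{\ip{\theta}{z}}\|\le\kappa|z|$.

Fix $z$ with $|z|\le1/(2\kappa)$. By the binomial series, the right side of
\eqref{Ker2} has norm at most $2^\gamma\|g\|\le2^\gamma$. Using \eqref{Comp}, we
obtain
$$
|v_s(z)|^\gamma\,\|W^*K_z\|\le2^\gamma\qquad(s\in\C).
$$
Since $W^*K_z\ne0$, the entire function $s\mapsto v_s(z)$ is bounded. Hence
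$v_s(z)=v_0(z)=1$. So $v_s\equiv1$ on $\B$, and $E_s=\Aff$. The last assertion is
the case $s=2$, by Proposition~\ref{Es}(c).
\end{proof}

We now drop the standing assumptions of Section~\ref{SPow}.

\begin{theorem}\label{Main}
Let $n\ge1$ and $\gamma>0$. Let $\phi$ be an analytic selfmap of $\B$, and let
$\psi\in H(\B)$ be not identically zero. Then $W_{\psi,\phi}$ is a bounded normal
operator on $H_\gamma$ if and only if
$$
\psi=\rho K_c\quad\text{and}\quad\phi(z)=\frac{Az+b}{1-\ip zc}
$$
for a constant $\rho\ne0$, points $b,c\in\B$, and an $n\times n$ matrix $A$ such
that
$$
A^*b+c=Ac+b\quad\text{and}\quad A^*A-cc^*=AA^*-bb^*.
$$
In that case $W_{\psi,\phi}^*$ is the weighted composition operator
$\bar\rho\,W_{K_b,\sigma}$.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{LFN}, we need only show that $(\psi,\phi)$ is a linear
fractional pair whenever $W=W_{\psi,\phi}$ is bounded and normal. Both the
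hypothesis and the conclusion are unaffected if we conjugate $W$ by some $U_a$ or
by a unitary change of variables. We may therefore assume that $0\in\phi(\B)$ and
that the linear span of $\phi(\B)$ is $\C^d\times\{0\}$, where $0\le d\le n$.

Let $\pi$ be the orthogonal projection of $\C^n$ onto $\C^d\times\{0\}$. Then
$C_\pi$ is the orthogonal projection of $H_\gamma$ onto the subspace of functions
depending only on $z_1,\dots,z_d$. Because $\pi\circ\phi=\phi$, we have $W=WC_\pi$.
So $\ker C_\pi\subseteq\ker W=\ker W^*$, whence $W^*=W^*C_\pi$ and $W=C_\pi W$.
Apply the last identity to $1,z_1,\dots,z_n$. Since $\psi$ is zero-free by
Lemma~\ref{Nec}, we find that $\psi=\psi\circ\pi$ and $\phi=\phi\circ\pi$.

If $d=0$, then $\psi$ and $\phi$ are constant and we are done. Suppose $d\ge1$. The
range of $C_\pi$ reduces $W$, and it is isometrically the space $H_\gamma$ of the
unit ball of $\C^d$. On it, $W$ acts as the normal weighted composition operator
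induced by the restrictions of $\psi$ and $\phi$ to that ball. The restricted map
still has range $\phi(\B)$, and this set lies in no affine hyperplane of $\C^d$.
After normalizing the operator to have norm $1$, we may apply
Proposition~\ref{Const} in dimension $d$. Thus the restrictions form a linear
fractional pair. Since $\psi=\psi\circ\pi$ and $\phi=\phi\circ\pi$, so do $\psi$
and $\phi$.
\end{proof}

\section{Normal forms and spectra}\label{SSpec}

Equations \eqref{NC} can be solved explicitly. Part (a) of the next theorem is the
known fixed-point case \cite{BN,Le}. The reduction of a linear fractional map to an
affine map of $\Sg$, used in the other parts, is standard; see, e.g., \cite{BCD}.

\begin{theorem}\label{Forms}
Suppose that $W=W_{\psi,\phi}$ is bounded, normal, and nonzero on $H_\gamma$.
\begin{itemize}
\item[(a)] If $\phi$ fixes a point of $\B$, then $W$ is unitarily equivalent to a
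constant multiple of $C_\Phi$ on $H_\gamma$, where $\Phi(z)=Dz$ and $D$ is a normal
contraction on $\C^n$.
\end{itemize}
Otherwise $W$ is unitarily equivalent to a constant multiple of $C_\Phi$ on
$H_\gamma(\Sg)$, where, for some normal contraction $D$ on $\C^{n-1}$, either
\begin{itemize}
\item[(b)] $\Phi(w,\zeta)=(rw,\sqrt r\,D\zeta)$ with $r>1$, or
\item[(c)] $\Phi(w,\zeta)=(w+t+2\ip{\zeta}{v}+|v|^2,\ D\zeta+v)$ with $\Re t\ge0$,
$Dv=v$, and $(t,v)\ne(0,0)$.
\end{itemize}
In each case $\Phi$ is biholomorphically conjugate to $\phi$.
\end{theorem}

\begin{proof}
Write $\psi$ and $\phi$ as in Theorem~\ref{Main}. If $\phi(a)=a$, conjugation by
$U_a$ lets us assume $b=0$. Then $c=0$ and $A$ is normal, by Lemma~\ref{LFN}. This
gives (a).

Suppose that $\phi$ has no fixed point in $\B$. By the Denjoy--Wolff theorem for
the ball \cite{Mac}, the iterates $\phi^{[k]}$ converge pointwise on $\B$ to a
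point $\dw\in\partial\B$. We may take $\dw=(1,0,\dots,0)$. The maps $\phi$ and
$\sigma$ are continuous on the closed ball, and they commute because $\LL$ and
$\LL^\times$ do. Hence $\phi(\dw)=\dw$ and
$$
\sigma(\dw)=\lim_k\sigma(\phi^{[k]}(0))=\lim_k\phi^{[k]}(\sigma(0))=\dw.
$$
So $\hat\dw$ is an eigenvector of both $\LL$ and $\LL^\times$, with nonzero
eigenvalues. In particular,
$(1-\ip zc)(1-\phi_1(z))=[\hat z,\LL^\times\hat\dw]$ is a constant multiple of
$1-z_1$. By \eqref{Cay}, $W$ is then unitarily equivalent to a constant multiple of
$C_\Phi$, where $\Phi=\tau\circ\phi\circ\tau^{-1}$.

Introduce the coordinates $2^{-1/2}(x_0-x_1,x_0+x_1,x_2,\dots,x_n)$ on $\C^{n+1}$.
In them, $\hat z$ is a multiple of $(1,\tau(z))$, the vector $\hat\dw$ is a
multiple of $(0,1,0)$, and
$$
[(y,w,\zeta),(y',w',\zeta')]=w\overline{y'}+y\overline{w'}-2\ip{\zeta}{\zeta'}.
$$
The matrix $\LL$ preserves both the line through $\hat\dw$ and its orthogonal
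complement $\{y=0\}$. After multiplying $\LL$ by a constant, we therefore have
$$
\LL(1,w,\zeta)=(1,\Phi(w,\zeta)),\qquad
\Phi(w,\zeta)=(rw+t_0+2\ip{\zeta}{u},\ B\zeta+v),
$$
for some $r\ne0$, $t_0\in\C$, vectors $u,v$, and matrix $B$. Because
$\Phi(\Sg)\subseteq\Sg$, the number $r$ is positive and
\begin{equation}\label{Self}
r|\zeta|^2+\Re t_0+2\Re\ip{\zeta}{u}\ge|B\zeta+v|^2\qquad(\zeta\in\C^{n-1}).
\end{equation}
Thus $\|B\|^2\le r$. If $r<1$, the orbits of $\Phi$ would be bounded, contrary to
$\phi^{[k]}\to\dw$. So $r\ge1$.

One checks that
$\LL^\times(1,w,\zeta)=(r,\ w+\bar t_0-2\ip{\zeta}{v},\ B^*\zeta-u)$. Comparing the
two sides of $[\LL x,\LL x]=[\LL^\times x,\LL^\times x]$ gives
\begin{equation}\label{NS}
B^*B=BB^*,\qquad (I-B)u=(B^*-rI)v,\qquad (r-1)\Re t_0=|u|^2-|v|^2 .
\end{equation}
For $a\in\C^{n-1}$, the automorphism
$h_a(w,\zeta)=(w+2\ip{\zeta}{a}+|a|^2,\ \zeta+a)$ of $\Sg$ preserves the
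reproducing kernel, as do the translations $w\mapsto w+i\beta$ with $\beta$ real.
Conjugating $\Phi$ by these maps preserves \eqref{Self}, \eqref{NS}, and the
unitary equivalence class of $C_\Phi$. Passing to $h_a^{-1}\circ\Phi\circ h_a$
leaves $r$ and $B$ unchanged, and it replaces $u$ by $u+(rI-B^*)a$ and $v$ by
$v+(B-I)a$.

If $r>1$, then $rI-B^*$ is invertible, so we can arrange that $u=0$. By \eqref{NS},
$v=0$ and $\Re t_0=0$. Conjugation by an imaginary translation then removes $t_0$,
and we have (b).

If $r=1$, we can arrange that $v$ lies in $\ker(I-B)=\ker(I-B^*)$, because $B$ is
normal. By \eqref{NS}, $u\in\ker(I-B)$ as well. For $\zeta\in\ker(I-B)$, inequality
\eqref{Self} reads $\Re t_0+2\Re\ip{\zeta}{u-v}\ge|v|^2$. Hence $u=v$ and
$\Re t_0\ge|v|^2$. This gives (c) with $t=t_0-|v|^2$, and $(t,v)\ne(0,0)$ because
$\Phi$ has no fixed point in $\Sg$.
\end{proof}

All of these forms occur, as the next theorem shows. Let $\Lambda$ be the set of
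all finite products of eigenvalues of $D$, with repetitions allowed and with the
empty product $1$ included. Case (a) is in \cite{BN,Le}. For $n=1$ and
$\gamma\ge1$, compare the other cases with \cite{BN,CK,CGK,Sch}.

\begin{theorem}\label{Spec}
Each operator $C_\Phi$ listed in Theorem~\ref{Forms} is bounded and normal. Its
spectrum is the closure of
\begin{itemize}
\item $\Lambda$, in case {\rm(a)};
\item $\{r^{-\gamma/2}e^{i\beta}\lambda:\beta\in\R,\ \lambda\in\Lambda\}$, in case
{\rm(b)};
\item $\{e^{-xt}\lambda:x\ge0,\ \lambda\in\Lambda\}$, in case {\rm(c)} with $v=0$;
\item $\{e^{i\beta}e^{-xt}\lambda:\beta\in\R,\ x\ge0,\ \lambda\in\Lambda\}$, in
case {\rm(c)} with $v\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $D$ is diagonal. In case (a), the monomials are then
eigenvectors of $C_\Phi$, and the corresponding eigenvalues make up $\Lambda$.

In cases (b) and (c), $\Phi$ is a selfmap of $\Sg$ by \eqref{Self}, and we use the
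usual Laplace transform model of $H_\gamma(\Sg)$. Let $\F$ be the Fock space on
$\C^{n-1}$, with reproducing kernels $k_\eta=e^{\ip{\cdot}{\eta}}$. Let
$\mathcal L$ be the space of $\F$-valued functions on $(0,\infty)$ that are square
integrable for $x^{\gamma-1}dx/\Gamma(\gamma)$. For $(w,\zeta)\in\Sg$, put
$$
F_{(w,\zeta)}(x)=e^{-x\bar w}\,k_{\sqrt{2x}\,\zeta}.
$$
Then $\ip{F_{(w',\zeta')}}{F_{(w,\zeta)}}
=(w+\overline{w'}-2\ip{\zeta}{\zeta'})^{-\gamma}$. By the uniqueness theorem for
Laplace transforms, these vectors span a dense subspace of $\mathcal L$. We may
thus identify $H_\gamma(\Sg)$ with $\mathcal L$, and $C_\Phi^*$ with the map
$F_{(w,\zeta)}\mapsto F_{\Phi(w,\zeta)}$. Let $\tilde D$ be the operator on $\F$
with $\tilde Dk_\eta=k_{D\eta}$. It is diagonal in the monomials, and its
eigenvalues are the conjugates of the points of $\Lambda$.

In case (b), $(C_\Phi^*F)(x)=\tilde DF(rx)$. The scalar dilation
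$F(x)\mapsto r^{\gamma/2}F(rx)$ is unitarily equivalent to a nontrivial translation
on $L^2(\R)$. It is therefore unitary, with spectrum the unit circle, and the
assertion follows.

In case (c), we have $D^*v=v$, and substitution gives
$$
(C_\Phi^*F)(x)=e^{-x\bar t}\,Z_{\sqrt{2x}\,v}\,\tilde DF(x),
$$
where $Z_ak_\eta=e^{-\ip a\eta-|a|^2/2}k_{\eta+a}$ is the unitary Weyl operator.
If $v=0$, this is multiplication by the functions $e^{-x\bar t}\bar\lambda$, with
$\lambda\in\Lambda$. If $v\ne0$, write $\F$ as the tensor product of the Fock
spaces on $\C v$ and on $v^\perp$. The operator $\tilde D$ acts only on the second
factor, and the group $\{Z_{yv}:y\in\R\}$ acts only on the first. The Bargmann
transform turns this group into the group of translations of $L^2(\R)$
\cite[Chapter 1]{Fol}, which is unitarily equivalent to multiplication by
$e^{iy\xi}$, $\xi\in\R$. So $C_\Phi^*$ is multiplication by the functions
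$e^{-x\bar t}e^{i\sqrt{2x}\,\xi}\bar\lambda$ of $(x,\xi)\in(0,\infty)\times\R$. In
both cases the spectrum is the closure of the union of the ranges of these
functions.
\end{proof}

For the disc, the results take the following form. The case $\gamma=1$ is the Hardy
space $H^2(\U)$.

\begin{corollary}\label{Disc}
Let $n=1$, $\gamma>0$, and $\psi\not\equiv0$. Then $W_{\psi,\phi}$ is bounded and
normal on $H_\gamma$ if and only if one of the following holds for some constant
$\rho\ne0$.
\begin{itemize}
\item[(a)] $\phi=\alpha_a\circ(\lambda\alpha_a)$ with $a\in\U$ and $|\lambda|\le1$,
and $\psi=\rho K_a/(K_a\circ\phi)$. The spectrum is the closure of
$\{\rho\lambda^k:k=0,1,2,\dots\}$.
\item[(b)] $\phi$ is a hyperbolic automorphism, and $\psi=\rho K_a/\|K_a\|$ with
$a=\phi^{-1}(0)$. The spectrum is the circle of radius $|\rho|$ centered at $0$.
\item[(c)] For some $\dw\in\partial\U$ and some $t\ne0$ with $\Re t\ge0$,
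$$
\phi(z)=\frac{(2-t)z+t\dw}{2+t-t\bar\dw z}\quad\text{and}\quad
\psi(z)=\rho\Big(\frac{2}{2+t-t\bar\dw z}\Big)^{\gamma},
$$
with the principal branch of the power. The spectrum is the closure of
$\{\rho e^{-xt}:x\ge0\}$.
\end{itemize}
\end{corollary}

\begin{proof}
The operator in (a) is $\rho\,U_aC_{\lambda z}U_a$. The operator in (b) is $\rho$
times a unitary, and it is unitarily equivalent to a multiple of $C_\Phi$ with
$\Phi(w)=rw$. After a rotation taking $\dw$ to $1$, the operator in (c) is
$\rho\,JC_\Phi J^{-1}$ with $\Phi(w)=w+t$, by \eqref{Cay}. So normality and the
spectra follow from Theorem~\ref{Spec}.

Conversely, let $W_{\psi,\phi}$ be bounded and normal. If $\phi(a)=a$, then
$U_aW_{\psi,\phi}U_a=\rho C_{\lambda z}$ by the proof of Theorem~\ref{Forms}(a),
and we have (a). Otherwise that theorem shows that $\phi$ is conjugate to
$w\mapsto rw$ or to $w\mapsto w+t$, so $\phi$ has the form in (b) or (c). By
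Theorem~\ref{Main}, $\psi$ is a constant multiple of the $(-\gamma)$-th power of
the denominator of $\phi$, which is the stated weight.
\end{proof}

Thus every normal weighted composition operator on $H^2(\U)$ is a constant multiple
of one of the examples in \cite{BN}. In particular, the inducing map of a nonzero
one is always linear fractional. A parabolic nonautomorphism admits only the
weights in (c), as conjectured in \cite{FST}.

\end{document}
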